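\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{example}{Example}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}

\title{Recovery of Latent Multivariate Extremes from\\ Multilayer Inhomogeneous Random Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
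In this paper, we determine how much a multilayer inhomogeneous random graph (MIRG) on $n$ nodes reveals about the extremes of its latent weights when the connection functions are unknown. From the network alone we reconstruct the tail empirical measure of the weight vectors at level $k=n^{\kappa}$, uniformly over smooth test functions, with an error of smaller order than the sampling error $k^{-1/2}$ of that measure. Suppose the weights have tail index $\alpha>0$ and the connection functions are linear at zero up to a relative error $x^\beta$, $1/2<\beta\le1$. The reconstruction succeeds whenever $\kappa<2\beta/(2\beta+(1-\alpha)_+)$, and we prove that no method succeeds for larger $\kappa$. In particular, every $\kappa<1$ is allowed when $\alpha\ge1$. As consequences, we obtain for every $\alpha>0$ an asymptotically normal tail index estimator that is first-order equivalent to the Hill estimator of the unobserved weights, together with the minimax exponent for estimating $\alpha$ from a network. We also estimate the extremal dependence between layers, and hidden tail indices, as accurately as the weights would allow.
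\end{abstract}

\section{Introduction}

Power-law tails are among the most frequently reported features of large networks, and among the most disputed \cite{broido,voitalov}. Part of the difficulty is statistical. Extreme value theory supplies estimators, confidence intervals and optimality results for independent samples from a heavy-tailed law. A network supplies integer degrees that are dependent and that are constrained by the size of the graph. The difficulty grows when there are several types of edges, since one then also wishes to know whether the hubs of one layer tend to be hubs of another.

Cirkovic, Wang and Cline \cite{cwc} introduced the multilayer inhomogeneous random graph (MIRG) to study such questions. Each node carries an unobserved weight vector, and the weights are independent across nodes. They show that multivariate regular variation (MRV) passes from the weights to the asymptotic degree distribution, as does hidden regular variation (HRV) with an index below twice the tail index $\alpha$. They also prove consistency of the Hill estimator for $\alpha>1$, provided the number $k$ of order statistics grows faster than $n^{1/\alpha}$ by a power of $n$. Among the problems they leave open are asymptotic normality, inference on the extremal dependence structure, and the case $\alpha\le1$. Behind these lies one question. Can extreme value inference be carried out on the network as accurately as on the weights themselves?

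Existing answers concern single layers and are based on the degrees. Consistency of the Hill estimator is proved in \cite{bs} for the Norros--Reittu multigraph with $\alpha>0$, for the Chung--Lu graph with $\alpha>2$, and for several spatial models; see \cite{wr} for preferential attachment. For the first two models, \cite{cwc2} proves asymptotic normality when $k=o(n^{1/(4\alpha+1)}/\log^\alpha n)$. For the Norros--Reittu multigraph with Pareto weights, Wang \cite{wang} reaches the scale $k\asymp n^{2/(\alpha+2)}$ and shows that the discreteness and Poisson noise of the degrees there produce a bias as large as the sampling error. Single-edge graphs have the further problem that the degrees of hubs saturate. With infinite-mean weights, the limiting degree law of a generalized random graph has tail index $1$ whatever the value of $\alpha$ \cite{bdm}. Tail index estimators for a different class of models, the graphex processes, are studied in \cite{naulet}.

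We answer the question for smooth statistics of the tail, without knowledge of the connection functions. If $k=n^{\kappa+o(1)}$, the tail empirical measure of the weights can be recovered with error $o_p(k^{-1/2})$ as long as $\kappa$ is smaller than
\begin{equation}\label{eq:kstar}
\kappa_*(\alpha)=\frac{2\beta}{2\beta+(1-\alpha)_+}.
\end{equation}
Here $\beta$ measures how close the connection functions are to linear near zero, and $\beta=1$ for all of the standard models. Beyond $\kappa_*(\alpha)$, recovery is impossible. Thus the network loses nothing to first order when $\alpha\ge1$, including the infinite-variance range $1<\alpha<2$. When $\alpha<1$ the tail index can still be estimated, at the rate of the latent sample up to an explicit limit.

Our approach departs from the degree-based one in two ways. First, we count only the edges that join a node to a set of probes, which are nodes shown by other edges to have moderate weight. Hubs then operate in the linear range of the connection function, and the counts are conditionally independent. Secondly, we do not ask the counts to be close to the weights node by node, as the alignment method of \cite{cwc2} does. We only ask that averages be close, and we remove the effect of Poisson noise on averages to a high order. The device used for this is the classical Taylor series bias correction; see \cite{jiao} and its references. The lower bound rests on the observation that raising all weights to a power can be hidden almost entirely by a change in the connection function.

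Section \ref{sec:model} recalls the MIRG. Section \ref{sec:rec} constructs the estimator, states the recovery theorem and applies it to MRV and HRV. Section \ref{sec:hill} treats asymptotic normality, the lower bound and minimax rates for the tail index. Section \ref{sec:conc} lists questions that remain, and Section \ref{sec:proofs} contains the proofs.

\subsection{Notation}

We write $[n]=\{1,\dots,n\}$, $x_+=x\vee0$ and $\bar F=1-F$. Vectors are set in boldface, and their products, quotients and minima are taken coordinatewise. For a multi-index $\br$, $\partial^{\br}$ is the corresponding partial derivative. For a measure $\nu$ we write $\nu(\psi)=\int\psi\,d\nu$. An event holds with high probability (w.h.p.) if its probability tends to one as $n\to\infty$. The letter $C$ denotes constants that do not depend on $n$ and may change from line to line.

\subsection{Multilayer inhomogeneous random graph model}\label{sec:model}

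Let $\bW_1,\dots,\bW_n$ be i.i.d.\ vectors in $(0,\infty)^L$ with continuous marginal distribution functions $F_1,\dots,F_L$, and put $T_l=\sum_{i=1}^nW_{il}$. Given the weights, the edge counts $A_{ijl}=A_{jil}$, for $i\le j$ and $l\in[L]$, are independent with means
\[
g_l(W_{il}W_{jl}/T_l).
\]
They are Poisson in the multi-edge layers and Bernoulli in the single-edge layers, where $g_l\le1$. Only $\mathbf A=\{A_{ijl}\}$ is observed. We allow the connection functions $g_l$ and the law of $\bW_1$ to change with $n$, which makes our results uniform over classes of models.

Let $\mathcal G(\beta,B)$ be the set of measurable functions $g:\R_+\to\R_+$ for which there is a $c\in[1/B,B]$ with
\begin{equation}\label{eq:link}
|g(x)-cx|\le Bx^{1+\beta}\quad\text{for }x\le1,\qquad g(x)\ge B^{-1}(x\wedge1)\quad\text{for all }x.
\end{equation}
Our first condition is the following. Further conditions are stated where they are first used.
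\begin{itemize}
\item[\textbf{(C1)}] There are fixed $\beta\in(1/2,1]$ and $B\ge1$ such that $g_l\in\mathcal G(\beta,B)$ for all $l$.
\end{itemize}
This is more restrictive than the condition in \cite{cwc}, which allows any $\beta>0$ and has no lower bound. It holds with $\beta=1$ for the Norros--Reittu, Chung--Lu, generalized and Poissonian random graphs \cite{nr,cl,bdm}, where $g(x)$ is $x$, $x\wedge1$, $x/(1+x)$ and $1-e^{-x}$, respectively.

\section{Recovery of the latent extremes}\label{sec:rec}

\subsection{Preliminaries on tail empirical measures}

We assume regular variation of the margins only. The tail indices may differ between layers, and the dependence between layers is arbitrary.
\begin{itemize}
\item[\textbf{(C2)}] For each $l$ there is an $\alpha_l>0$ such that $\bar F_l(wx)/\bar F_l(w)\to x^{-\alpha_l}$ for all $x>0$ as $n\wedge w\to\infty$. Moreover, $\liminf_n\bar F_l(w)>0$ for every $w$.
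\end{itemize}
When $F_l$ does not depend on $n$, this is ordinary regular variation. For an integer $k=k_n$, let $b_l$ solve $\bar F_l(b_l)=k/n$. The tail empirical measure of the weights at a threshold vector $\bu$ is given by
\[
\nu^\star_{n,\bu}(\psi)=\frac1k\sum_{i=1}^n\psi(\bW_i/\bu).
\]
For $\bu$ close to $\bb=(b_1,\dots,b_L)$, this is the basic object of multivariate extreme value statistics \cite{dhf,resnick}. Its random fluctuations have order $k^{-1/2}$.

For $h\ge2$ and $J\in\mathbb N$, let $\Psi_J(h)$ be the set of smooth functions $\psi:\R_+^L\to\R$ such that
\[
\psi=0\text{ on }[0,1/h]^L,\qquad\psi(\bx)=\psi(\bx\wedge h),\qquad|\partial^{\br}\psi|\le h\ \text{ for }\br\in\{0,\dots,J\}^L.
\]
We let $h=h_n$ grow with $h_n=n^{o(1)}$. The class then contains, for large $n$, any given smooth function with compact support away from the origin. It also contains smoothed indicators and truncated logarithms.

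\subsection{Screened degrees}

Fix $\epsilon\in(0,1/3)$, and put $s=\lceil n^{1-\epsilon}\rceil$ and $J=\lceil1/\epsilon\rceil$. Split the nodes into filters $V_1=[s]$, candidates $V_2=[2s]\setminus[s]$ and targets $V_3=[n]\setminus[2s]$. Let $Q_n$ be the set of powers of two in $[n^{2\epsilon},s]$. For $q\in Q_n$, the \emph{probes} in layer $l$ are the candidates with no edge to the first $q$ filters, and the \emph{screened degree} of a target is its number of edges to the probes:
\[
S_l(q)=\{j\in V_2:A_{ijl}=0\text{ for all }i\le q\},\qquad N_{il}(q)=\sum_{j\in S_l(q)}A_{ijl},\quad i\in V_3.
\]
A larger $q$ gives lighter probes but smaller counts. Let $M_l(q)$ be the $k$-th largest of the $N_{il}(q)$, $i\in V_3$, and let $\hat q_l$ be the largest $q\in Q_n$ with $M_l(q)\ge n^\epsilon$. Write $\bN_i=(N_{il}(\hat q_l))_{l\in[L]}$ and $\bM=(M_l(\hat q_l))_{l\in[L]}$.

To correct for Poisson noise, define polynomials $p_r$ by
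\begin{equation}\label{eq:pr}
\sum_{r\ge0}p_r(y)t^r=(1+t)^ye^{-yt}=\exp\{y(-t^2/2+t^3/3-\cdots)\}.
\end{equation}
Thus $p_0=1$, $p_1=0$, $p_2(y)=-y/2$, and $p_r$ has degree at most $r/2$. For smooth $f$, put
\[
\cD f(\mathbf y)=\sum_{\br\in\{0,\dots,J-1\}^L}\partial^{\br}f(\mathbf y)\prod_{l=1}^Lp_{r_l}(y_l).
\]
Our estimator is the linear functional
\begin{equation}\label{eq:est}
\hat\nu_n(\psi)=\frac{n}{k|V_3|}\sum_{i\in V_3}\cD\big[\psi(\cdot/\bM)\big](\bN_i).
\end{equation}
We set $\hat\nu_n=0$ if some $\hat q_l$ does not exist. Note that \eqref{eq:est} involves only $\mathbf A$, $k$ and $\epsilon$.

\subsection{Recovery in the MIRG model}

Recall $\kappa_*$ from \eqref{eq:kstar}. The next condition describes how far into the sample the recovery extends.
\begin{itemize}
\item[\textbf{(C3)}] $k=n^{\kappa+o(1)}$, where $0<\kappa<\min_l\kappa_*(\alpha_l)$.
\end{itemize}

\begin{theorem}\label{thm:main}
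Assume (C1)--(C3). There is an $\epsilon_0>0$, depending only on $\beta$, $\kappa$ and the $\alpha_l$, with the following property. For each $\epsilon\in(0,\epsilon_0)$ there are an $\eta>0$ and random thresholds $\bu$ with $u_l/b_l\xrightarrow{p}1$ such that, for every $h_n=n^{o(1)}$, the following statements hold.
\begin{itemize}
\item[(a)] With high probability,
\begin{equation}\label{eq:main}
\sup_{\psi\in\Psi_J(h_n)}\big|\hat\nu_n(\psi)-\nu^\star_{n,\bu}(\psi)\big|\le n^{-\eta}k^{-1/2}.
\end{equation}
\item[(b)] Let $E\subset E'\subset\R_+^L$, where $E$ is compact and $E'$ is relatively open, bounded and bounded away from $\mathbf 0$. Put $k'=1+n\P(\bW_1/\bb\in E')$. If the supremum is restricted to functions vanishing outside $E$, the right side of \eqref{eq:main} may be replaced by $n^{-\eta}\sqrt{k'}/k$.
\end{itemize}
A single $\epsilon_0$ serves for all tail indices in a compact set on which (C3) holds.
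\end{theorem}

Theorem \ref{thm:main} is proved in Section \ref{sec:pmain}, and Theorem \ref{thm:lower} below shows that the range of $\kappa$ cannot be enlarged. No second-order condition is needed, because the comparison is with the realized weights and not with a limit. In the remaining statements we always take $\epsilon<\epsilon_0$.

\subsection{MRV and HRV in the MIRG model}

The thresholds in Theorem \ref{thm:main} are not functions of the weights alone. They disappear once the margins are standardized, as is customary when estimating dependence. Fix a smooth nondecreasing function $\chi$ on $\R$ that equals $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. Let $u_l^\star$ solve $\sum_{i=1}^n\chi(W_{il}/u)=k$. This is a smoothed upper order statistic of the weights. Let $\hat t_l$ be the smallest $t\in[1/4,2]$ with $\hat\nu_n(\bx\mapsto\chi(x_l/t))=1$.

\begin{corollary}\label{cor:mrv}
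Assume (C1)--(C3) and $h_n=n^{o(1)}$. Then $\hat{\mathbf t}$ exists w.h.p., and
\[
\sqrt k\sup_{\psi\in\Psi_J(h_n)}\Big|\hat\nu_n\big(\psi(\cdot/\hat{\mathbf t})\big)-\frac1k\sum_{i=1}^n\psi(\bW_i/\bu^\star)\Big|\xrightarrow{p}0.
\]
\end{corollary}

The second term is a statistic of the i.i.d.\ weights. Any limit law that it satisfies at rate $\sqrt k$ therefore holds for the network statistic, with the same bias and variance. Under MRV, for example, the integral of a smooth function $f$ against the angular measure of the standardized weights is estimated by the ratio of the statistics for $\omega(\|\bx\|_1)f(\bx/\|\bx\|_1)$ and $\omega(\|\bx\|_1)$, where $\omega$ is a smooth radial window.

We turn to HRV \cite{lrr}. Let the law of $\bW_1$ be fixed, with $\bar F_l(w)\sim\bar F_1(w)$ for all $l$ and common tail index $\alpha$. Let $\mathbb C_0$ be a closed cone containing $\mathbf 0$, and suppose that
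\begin{equation}\label{eq:hrv}
\frac{\E f(\bW_1/w)}{\P(d(\bW_1,\mathbb C_0)>w)}\to\nu_0(f),\qquad w\to\infty,
\end{equation}
for all bounded continuous $f$ supported at a positive distance from $\mathbb C_0$. Here the denominator is regularly varying with index $-\alpha_0$, and $\nu_0(t\,\cdot)=t^{-\alpha_0}\nu_0(\cdot)$. Take a smooth $\omega\ge0$ with compact support disjoint from $\mathbb C_0$ and with $\nu_0(\omega)>0$. Put $\dot\omega(\bx)=\bx\cdot\nabla\omega(\bx)$ and $k_0=n\P(d(\bW_1,\mathbb C_0)>b_1)$.

\begin{corollary}\label{cor:hrv}
Assume (C1)--(C3), \eqref{eq:hrv} and $\kappa>1-\alpha/\alpha_0$. Then $k_0\to\infty$ and
\[
\frac{\hat\nu_n(\dot\omega)}{\hat\nu_n(\omega)}=\frac{\nu^\star_{n,\bu}(\dot\omega)}{\nu^\star_{n,\bu}(\omega)}+o_p(k_0^{-1/2})\xrightarrow{p}\alpha_0.
\]
\end{corollary}

When $\alpha\ge1$, a suitable $\kappa$ exists for every $\alpha_0<\infty$. An example in \cite{cwc} shows that the Poisson scatter of the degrees around a ray has tail index $2\alpha$, which can mask a larger $\alpha_0$. That scatter comes from very large nodes close to $\mathbb C_0$, and a compactly supported $\omega$ does not see them. Both corollaries are proved in Section \ref{sec:pmain}.

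\section{Tail index estimation in the MIRG model}\label{sec:hill}

\subsection{Preliminaries on the Hill estimator}

In this section we fix a layer and drop its index. If the weights could be observed, $\gamma=1/\alpha$ would be estimated by the Hill estimator \cite{hill}
\[
H^\star_{k,n}=\frac1k\sum_{i=1}^k\log\frac{W_{(i)}}{W_{(k+1)}},\qquad W_{(1)}\ge\dots\ge W_{(n)}.
\]
Its bias is governed by the distance of $F$ from a Pareto law. Let $\alpha_n\to\alpha$, with $\alpha_n=\alpha$ if $F$ does not depend on $n$. Put $\gamma_n=1/\alpha_n$ and
\[
d_n(x)=\sqrt k\,\big\{\bar F(bx)/\bar F(b)-x^{-\alpha_n}\big\}.
\]
The last condition says that the bias is at most of the order of the sampling error.
\begin{itemize}
\item[\textbf{(C4)}] $\sup_{x\ge1/2}x^\zeta|d_n(x)|=O(1)$ for some $\zeta>0$.
\end{itemize}

\subsection{Asymptotic normality}

We use a smoothed Hill estimator, in the spirit of the kernel estimators of \cite{cdm}. With $\ell=\log n$, put
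\[
\chi_n(x)=\chi(1+\ell(x-1))\,\{1-\chi(x/\ell)\},\qquad\omega_n(x)=\int_0^x\chi_n(y)\frac{dy}y,\qquad\hat H_{k,n}=\frac{\hat\nu_n(\omega_n)}{\hat\nu_n(\chi_n)}.
\]
Both functions are applied to the coordinate of the chosen layer. They approximate $1_{\{x>1\}}$ and $\log_+x$, respectively.

\begin{theorem}\label{thm:clt}
Assume (C1)--(C4).
\begin{itemize}
\item[(a)] We have $\hat H_{k,n}-\gamma_n=O_p(k^{-1/2})$.
\item[(b)] If $d_n(x_n)\to0$ whenever $x_n\to1$, then $\sqrt k\,(\hat H_{k,n}-H^\star_{k,n})\xrightarrow{p}0$.
\item[(c)] If $d_n\to0$ uniformly on $[1/2,\infty)$, then $\sqrt k\,(\hat H_{k,n}-\gamma_n)\Rightarrow N(0,\gamma^2)$.
\end{itemize}
\end{theorem}

Theorem \ref{thm:clt} is proved in Section \ref{sec:pclt}. Under the usual second-order condition with rate function $A$, the hypotheses of (b) hold when $\sqrt kA(n/k)=O(1)$, and those of (c) hold when $\sqrt kA(n/k)\to0$ \cite[Theorem 2.3.9]{dhf}. These are the conditions used for i.i.d.\ data. Since (b) applies to each layer, joint limit laws across layers carry over as well.

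\subsection{Optimality}

We now let $L=1$ and $B\ge24$. The layer may be of either type. By Pareto$(\alpha)$ we mean the law with $\bar F(w)=w^{-\alpha}$ for $w\ge1$.

\begin{theorem}\label{thm:lower}
Let $\alpha<1$ and $\kappa_*=\kappa_*(\alpha)$.
\begin{itemize}
\item[(a)] For any estimators $\hat\alpha_n=\hat\alpha_n(\mathbf A)$, there are connection functions in $\mathcal G(\beta,B)$ and Pareto$(\alpha_n)$ weights, with $\alpha\le\alpha_n\to\alpha$, such that
\[
\liminf_{n\to\infty}\P\big(|\hat\alpha_n-\alpha_n|>n^{-\kappa_*/2}/\log n\big)\ge1/2.
\]
\item[(b)] If $k=n^{\kappa+o(1)}$ with $\kappa_*<\kappa<1$, no functional computed from $\mathbf A$ satisfies the conclusion of Theorem \ref{thm:main}(a) for all models obeying (C1) and (C2) with tail index $\alpha$.
\end{itemize}
\end{theorem}

Pareto weights, if observed, would give the rate $n^{-1/2}$. The loss in Theorem \ref{thm:lower} is therefore caused by the network, through its unknown connection function.

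Together, the two theorems determine the minimax exponent over the classes of Hall and Welsh \cite{hw}. Fix $0<\alpha_-<\alpha_+$, $\rho>0$ and $K\ge2$. Let $\mathcal H$ consist of the continuous $F$ for which, with some $\alpha\in[\alpha_-,\alpha_+]$ and $c_F\in[1/K,K]$,
\[
\big|\bar F(w)/(c_Fw^{-\alpha})-1\big|\le Kw^{-\alpha\rho},\qquad w\ge1.
\]
Define
\[
\mathcal R_n(\delta)=\inf_{\hat\alpha(\mathbf A)}\ \sup_{F\in\mathcal H,\ g\in\mathcal G(\beta,B)}\P(|\hat\alpha-\alpha|>\delta).
\]

\begin{theorem}\label{thm:minimax}
\begin{itemize}
\item[(a)] Suppose $\rho(1-\alpha_-)<\beta$, which always holds if $\alpha_-\ge1$, and put $r_n=n^{-\rho/(2\rho+1)}$. Then $\mathcal R_n(a_nr_n)\to0$ if $a_n\to\infty$, and $\liminf\mathcal R_n(a_nr_n)\ge1/2$ if $a_n\to0$.
\item[(b)] Suppose $\rho(1-\alpha_-)\ge\beta$, and put $r_n=n^{-\beta/(2\beta+1-\alpha_-)}$. Then $\mathcal R_n(n^\eta r_n)\to0$ for every $\eta>0$, and $\liminf\mathcal R_n(r_n/\log n)\ge1/2$.
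\end{itemize}
In both cases the upper bound is attained by $1/\hat H_{k,n}$.
\end{theorem}

The rate in (a) is the minimax rate for observed weights \cite{hw}. Theorems \ref{thm:lower} and \ref{thm:minimax} are proved in Section \ref{sec:plower}.

\begin{example}
Consider a Chung--Lu graph with Pareto$(\alpha)$ weights. Theorem \ref{thm:clt}(c) applies for all $\kappa<1$ if $\alpha\ge1$, and for all $\kappa<2/(3-\alpha)$ if $\alpha<1$. At $\alpha=3$ the error can be made $O_p(n^{-1/2+\eta})$, while the range of $k$ in \cite{cwc2} gives an error of at least $n^{-1/26}$. At $\alpha=1/2$ the error can be made $O_p(n^{-2/5+\eta})$, and the exponent $2/5$ is the best possible over $\mathcal G(1,B)$.
\end{example}

\section{Conclusion}\label{sec:conc}

We have shown that the smooth tail statistics of the latent weights of an MIRG can be computed from the network, with an error below their own sampling error, and we have located the exact exponent at which this stops being possible. The estimator uses the edges and not only the degree sequence. We make no claim about the limit law of the Hill estimator applied to raw degrees.

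Several questions remain. Theorem \ref{thm:minimax}(b) determines the rate only up to a factor $n^{o(1)}$. We have not treated $\beta\le1/2$, nor asked how much is gained for $\alpha<1$ when $g$ is known or is linear to a higher order. Data-driven choices of $k$ and $\epsilon$, and the finite-sample behavior of the estimator, are also left for future work.

\section{Proofs}\label{sec:proofs}

We use the Chernoff bound for a sum $N$ of independent Bernoulli or Poisson variables with total mean $\mu$,
\begin{equation}\label{eq:chern}
\P(|N-\mu|\ge t)\le2\exp\{-t^2/(2\mu+t)\}.
\end{equation}
It also holds for sums of independent variables with values in $[0,1]$. Iterating (C2) with $x=2$ shows that, for every $\eta>0$ and all large $n$,
\begin{equation}\label{eq:potter}
C^{-1}w^{-\alpha_l-\eta}\le\bar F_l(w)\le Cw^{-\alpha_l+\eta},\qquad w\ge1.
\end{equation}
In particular, $b_l=n^{(1-\kappa)/\alpha_l+o(1)}$. Condition (C1) gives $g_l(x)\le2Bx$ for $x\le1$.

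\subsection{Weights of the probes}\label{sec:probes}

In this subsection and the next we fix a layer and drop its index. Put $a=\alpha\wedge1$ and $w_q=(n/q)^{1/a}$. We write $X\lesssim Y$ if, for every $\eta>0$, w.h.p.\ $X\le n^\eta Y$ for all $q\in Q_n$. We write $X\approx Y$ if also $Y\lesssim X$. The first lemma says that screening cuts off the weights at $w_q$.

\begin{lemma}\label{lem:probes}
Under (C1) and (C2),
\[
T\approx n^{1/a},\qquad\max_{j\in S(q)}W_j\lesssim w_q,\qquad\sum_{j\in S(q)}W_j\approx s\,w_q^{1-a}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:potter}, $\E W_1^p\le C$ for each $p\in(0,a)$. We have $W_1\wedge z\le W_1^pz^{1-p}$, and $\E(W_1\wedge z)\ge\bar F(1)\vee z\bar F(z)$ for $z\ge1$. Hence
\begin{equation}\label{eq:trunc}
\E(W_1\wedge z)=z^{1-a}n^{o(1)}\qquad\text{uniformly in }1\le z\le n^{2/a}.
\end{equation}
Fix $\eta\in(0,\epsilon/4)$, let $q\in Q_n\cup\{n\}$, and put $\Sigma_q=\sum_{i\le q}W_i$. Since $\Sigma_q^p\le\sum_{i\le q}W_i^p$, Markov's inequality gives
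\[
\P(\Sigma_q>n^\eta q^{1/a})\le Cq^{1-p/a}n^{-\eta p}.
\]
This is polynomially small when $p$ is close to $a$. There are $O(\log n)$ values of $q$, so $\Sigma_q\lesssim q^{1/a}$ and $T\lesssim n^{1/a}$.

Next put $z=n^{-\eta}q^{1/a}\ge1$. By \eqref{eq:trunc}, the sum $\sum_{i\le q}(W_i/z)\wedge1$ has mean $n^{a\eta+o(1)}$. By \eqref{eq:chern}, w.h.p.
\begin{equation}\label{eq:filter}
\sum_{i\le q}(W_i/z)\wedge1\ge n^{a\eta/2}\qquad\text{for all }q\in Q_n\cup\{n\}.
\end{equation}
Taking $q=n$ gives $T\ge n^{1/a-\eta}$. Hence $T\approx n^{1/a}$.

Suppose $T\le n^{1/a+\eta}$ and \eqref{eq:filter} holds. A candidate with $W_j\ge n^{2\eta}w_q$ has $W_j/T\ge1/z$, so that
\[
\sum_{i\le q}g(W_iW_j/T)\ge B^{-1}n^{a\eta/2}.
\]
Given the weights, it lies in $S(q)$ with probability at most $\exp(-B^{-1}n^{a\eta/2})$. A union bound gives the second claim. Consequently, w.h.p.\ the total weight of $S(q)$ is at most $\sum_{j\in V_2}W_j\wedge n^{2\eta}w_q$. By \eqref{eq:trunc} and Markov's inequality, this is w.h.p.\ at most $n^{3\eta}sw_q^{1-a}$ for all $q$.

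For the lower bound put $z'=n^{-2\eta}w_q$, which tends to infinity uniformly in $q\in Q_n$. With high probability $\Sigma_q/T\le n^\eta/w_q$ for all $q$. A candidate with $W_j\le z'$ then has
\[
\sum_{i\le q}g(W_iW_j/T)\le2Bn^{-\eta}\le1/2.
\]
Given the weights, such candidates lie in $S(q)$ independently, each with probability at least $1/2$. If $\alpha\ge1$, the expected number of candidates with weight in $(1,z']$ is at least $s/C$. If $\alpha<1$, then by (C2) and \eqref{eq:potter} the expected number with weight in $(z'/2,z']$ is
\[
s(z')^{-\alpha}n^{o(1)}\ge sq\,n^{-1+o(1)}\ge n^{\epsilon+o(1)}.
\]
In either case, two applications of \eqref{eq:chern} show that w.h.p.\ $S(q)$ has total weight at least $s(z')^{1-a}n^{-\eta}$ for all $q$. As $\eta$ may be taken arbitrarily small, the proof is complete.
\end{proof}

With $c$ as in \eqref{eq:link}, define
\[
m(q)=\frac{cb}T\sum_{j\in S(q)}W_j,\qquad\xi(q)=\frac bT\max_{j\in S(q)}W_j.
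\]
For a target of weight $b$, the first quantity is the linearized mean count, and the second is the largest argument passed to $g$. For $q=n^t$, Lemma \ref{lem:probes} gives
\begin{equation}\label{eq:mxi}
m(q)\approx n^{(1-\kappa)/\alpha-t(1/a-1)-\epsilon},\qquad\xi(q)\lesssim n^{(1-\kappa)/\alpha-t/a}.
\end{equation}
We claim that there is a $t\in(0,1)$ such that
\begin{equation}\label{eq:t}
\frac{1-\kappa}\alpha-t\Big(\frac1a-1\Big)>0,\qquad\frac ta-\frac{1-\kappa}\alpha>\frac\kappa{2\beta}.
\end{equation}
If $\alpha\ge1$, the first inequality is automatic. The second holds for $t$ close to $1$, because $1-(1-\kappa)/\alpha\ge\kappa>\kappa/(2\beta)$. If $\alpha<1$, the two inequalities read
\[
1-\kappa+\frac{\alpha\kappa}{2\beta}<t<\frac{1-\kappa}{1-\alpha}.
\]
The left endpoint is below $1$ since $\alpha<2\beta$. It is below the right endpoint exactly when $(1-\alpha)\kappa<2\beta(1-\kappa)$, that is, when $\kappa<\kappa_*(\alpha)$. This proves the claim, and it is the origin of \eqref{eq:kstar}.

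Fix such a $t$ in each layer. Choose $\epsilon_0$ so that, in every layer, $2\epsilon_0<t<1-\epsilon_0$ and the first expression in \eqref{eq:t} exceeds $2\epsilon_0$. These strict inequalities and \eqref{eq:t} persist under small changes of $\alpha$, which gives the last assertion of Theorem \ref{thm:main}.

Let $q_0$ be the smallest power of two with $q_0\ge n^t$, and let $\cF$ be generated by all the weights and all the edges inside $V_1\cup V_2$. By \eqref{eq:mxi} and \eqref{eq:t}, for $\epsilon<\epsilon_0$ there is a $\tau$ with $\beta\tau>\kappa/2$ such that the event
\[
\mathcal E_n=\big\{\text{in every layer, }m(q_0)\ge2n^\epsilon\text{ and }\xi(q)\le n^{-\tau}\text{ for all }q\in Q_n,\ q\ge q_0\big\}
\]
holds w.h.p. This event belongs to $\cF$. We call $q\in Q_n$ \emph{admissible} if $q\ge q_0$ and $m(q)\ge n^\epsilon/4$.

\subsection{Concentration of the screened degrees}

Let $2\le h=n^{o(1)}$ and $H=4B^2h$. Write $\mu_i=\E[N_i(q)\mid\cF]$ and $m=m(q)$.

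\begin{lemma}\label{lem:lin}
For large $n$, the following statements hold on $\mathcal E_n$ for all $q\ge q_0$ and $i\in V_3$.
\begin{itemize}
\item[(a)] If $W_i\le Hb$, then $|\mu_i-mW_i/b|\le B^2H^2n^{-\beta\tau}m$, and each summand of $N_i(q)$ has conditional mean at most $2BHn^{-\tau}$.
\item[(b)] If $W_i>Hb$, then $\mu_i\ge4hm$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $x_j=W_iW_j/T$ for $j\in S(q)$, so that $c\sum_jx_j=mW_i/b$. In case (a), $x_j\le Hn^{-\tau}\le1$. Thus $g(x_j)\le2BHn^{-\tau}$, and
\[
\Big|\mu_i-c\sum_jx_j\Big|\le B(Hn^{-\tau})^\beta\sum_jx_j\le B^2H^2n^{-\beta\tau}m.
\]
In case (b), $x_j\wedge1\ge HbW_j/T$. The lower bound in \eqref{eq:link} gives $\mu_i\ge Hm/(Bc)\ge4hm$.
\end{proof}

By \eqref{eq:chern}, any count $N$ with mean at least $4hm$ satisfies
\begin{equation}\label{eq:big}
\P(N\le hm)\le2e^{-m}.
\end{equation}

\begin{lemma}\label{lem:select}
There is an $\eta_1>0$ such that w.h.p., for all admissible $q$ and all $i\in V_3$,
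\begin{equation}\label{eq:close}
\big|(N_i(q)/m(q))\wedge h-(W_i/b)\wedge h\big|\le n^{-\eta_1}.
\end{equation}
Moreover, w.h.p.\ $\hat q$ exists and is admissible, and $M(\hat q)/m(\hat q)\xrightarrow{p}1$.
\end{lemma}

\begin{proof}
Condition on $\cF$ and work on $\mathcal E_n$. If $W_i\le Hb$, then $\mu_i\le2Hm$. By \eqref{eq:chern}, $|N_i-\mu_i|\le m^{3/4}$ except with probability $2\exp\{-m^{1/2}/(5H)\}$. If $W_i>Hb$, both terms in \eqref{eq:close} equal $h$ except with probability $2e^{-m}$. Lemma \ref{lem:lin}(a) and a union bound give \eqref{eq:close} for any $\eta_1<\beta\tau\wedge(\epsilon/4)$.

The number of targets with $W_i>xb$ is binomial with mean $(1+o(1))kx^{-\alpha}$. The $k$-th largest target weight is therefore $b(1+o_p(1))$. By \eqref{eq:close}, $M(q)/m(q)\xrightarrow{p}1$ uniformly over admissible $q$. In particular, w.h.p.\ $M(q_0)\ge n^\epsilon$, and so $\hat q\ge q_0$.

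Finally, suppose that $q\ge q_0$ is not admissible. Every target with $W_i\le2b$ has $\mu_i\le3m<3n^\epsilon/4$. By \eqref{eq:chern}, w.h.p.\ all these counts are below $n^\epsilon$, simultaneously for all such $q$. With high probability fewer than $k$ targets have $W_i>2b$. Then $M(q)<n^\epsilon$, so $q\ne\hat q$.
\end{proof}

\subsection{Bias and fluctuation lemmas}

For $\psi\in\Psi_J(h)$ and $\bm\in[1,\infty)^L$, define
\begin{equation}\label{eq:phi}
\phi(\bx)=\cD[\psi(\cdot/\bm)](\bm\bx)=\sum_{\br\in\{0,\dots,J-1\}^L}\partial^{\br}\psi(\bx)\prod_{l=1}^Lm_l^{-r_l}p_{r_l}(m_lx_l).
\end{equation}
Each factor in the product is a polynomial in $x_l$ whose coefficients are bounded uniformly in $m_l\ge1$. The terms with $r_l\ge1$ vanish when $x_l\ge h$. Hence
\begin{equation}\label{eq:phib}
\phi(\bx)=\phi(\bx\wedge h),\qquad|\partial^{\br}\phi|\le Ch^C\quad\text{for }\br\in\{0,1\}^L,
\end{equation}
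with $C$ depending only on $J$ and $L$. Also, $\phi$ vanishes on every relatively open set on which $\psi$ vanishes.

\begin{lemma}\label{lem:bias}
Let $Z_1,\dots,Z_L$ be independent Poisson variables with arbitrary means $\mu_1,\dots,\mu_L$. Then
\[
\big|\E\phi(\mathbf Z/\bm)-\psi(\boldsymbol\mu/\bm)\big|\le Ch^C\big(\min_lm_l\big)^{-J/2}.
\]
\end{lemma}

\begin{proof}
First let $L=1$. We use only that $\psi$ is constant on $[h,\infty)$ and has derivatives of orders $0,\dots,J$ bounded by $h$. If $\mu\ge4hm$, then $\phi(Z/m)=\psi(\mu/m)$ unless $Z\le hm$. The claim then follows from \eqref{eq:big} and \eqref{eq:phib}.

Suppose $\mu<4hm$. Multiply \eqref{eq:pr} by $e^{yt}$ and compare coefficients of $t^d$. This gives
\[
\cD y^d=y(y-1)\cdots(y-d+1),\qquad d<J.
\]
Hence $\E\,\cD P(Z)=P(\mu)$ for every polynomial $P$ of degree less than $J$. Write $\psi(\cdot/m)=P+R$, where $P$ is the Taylor polynomial of degree $J-1$ at $\mu$. Then $|R^{(r)}(y)|\le hm^{-J}|y-\mu|^{J-r}$, while $|p_r(y)|\le C(1+y)^{r/2}$. The moment bounds $\E|Z-\mu|^{2j}\le C(1+\mu)^j$ and $\E(1+Z)^j\le C(1+\mu)^j$, with the Cauchy--Schwarz inequality, give
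\[
\E|\cD R(Z)|\le Chm^{-J}\sum_{r<J}\E\big[|Z-\mu|^{J-r}(1+Z)^{r/2}\big]\le Chm^{-J}(1+\mu)^{J/2}\le Ch^{1+J/2}m^{-J/2}.
\]

For general $L$, let $\mathcal B_l$ be the one-dimensional operator that sends $\psi$ to the function $\mu/m_l\mapsto\E\phi(Z/m_l)$, acting on the $l$-th variable. The quantity to be bounded is a value of
\[
(\mathcal B_1\cdots\mathcal B_L-I)\psi=\sum_{l=1}^L\mathcal B_1\cdots\mathcal B_{l-1}(\mathcal B_l-I)\psi.
\]
The operator $\mathcal B_l$ commutes with derivatives in the other variables. By \eqref{eq:phi}, the $l$-th term is at most $Ch^C\max_{\br}\|(\mathcal B_l-I)\partial^{\br}\psi\|_\infty$, where $\br$ involves only the first $l-1$ variables and has entries less than $J$. The one-dimensional bound applies to each of these functions.
\end{proof}

The next lemma gives uniformity in the test function. It is based on the integration by parts formula of Hlawka and Zaremba.

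\begin{lemma}\label{lem:fluct}
Let $\bY_i$ be independent vectors in $\R_+^L$, with independent copies $\bY_i'$, and let $c_i$ be constants. Let $\Phi$ be a class of smooth functions with $\phi(\bx)=\phi(\bx\wedge h)$ and $|\partial^{\br}\phi|\le\Lambda$ for $\br\in\{0,1\}^L$. Then
\[
\E\sup_{\phi\in\Phi}\Big|\sum_ic_i\{\phi(\bY_i)-\E\phi(\bY_i)\}\Big|\le\Lambda(2h)^L\Big(\sum_ic_i^2\,\E\|\bY_i\wedge h-\bY_i'\wedge h\|_1\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
For $U\subset[L]$, let $\phi_U(\mathbf t)$ be the mixed first derivative of $\phi$ in the variables of $U$, evaluated at $\mathbf t\in[0,h]^U$ with all other variables equal to $h$. The fundamental theorem of calculus, applied in each variable, gives
\[
\phi(\bx)=\sum_{U\subset[L]}(-1)^{|U|}\int_{[0,h]^U}\phi_U(\mathbf t)\,1_{\{\bx_U\le\mathbf t\}}\,d\mathbf t.
\]
The term $U=\emptyset$ is constant. The supremum is therefore at most $\Lambda\sum_{U\ne\emptyset}\int|G_U(\mathbf t)|\,d\mathbf t$, where
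\[
G_U(\mathbf t)=\sum_ic_i\big\{1_{\{\bY_{iU}\le\mathbf t\}}-\P(\bY_{iU}\le\mathbf t)\big\}.
\]
The variance of the $i$-th indicator is at most the probability that, for some $l\in U$, $t_l$ lies between $Y_{il}$ and $Y_{il}'$. Hence
\[
\int\E G_U(\mathbf t)^2\,d\mathbf t\le h^{|U|-1}\sum_ic_i^2\,\E\|\bY_i\wedge h-\bY_i'\wedge h\|_1,
\]
and the Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\subsection{Tail empirical measure approximation}\label{sec:pmain}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $h=h_n\to\infty$. The proof has four steps.

\emph{Step 1: Reduction.} Put $\hat m_l=m_l(\hat q_l)$ and $u_l=b_lM_l/\hat m_l$. By Lemma \ref{lem:select}, $u_l/b_l\xrightarrow{p}1$. For a test function $\psi$, let $\tilde\psi(\bx)=\psi(\bx\hat{\bm}/\bM)$. Then
\[
\psi(\cdot/\bM)=\tilde\psi(\cdot/\hat{\bm}),\qquad\psi(\bW_i/\bu)=\tilde\psi(\bW_i/\bb).
\]
With high probability all these $\tilde\psi$ belong to $\Psi_J(2^{JL}h)$. In case (b), w.h.p.\ they all vanish outside a fixed compact set $E''\subset E'$. We rename $\tilde\psi$ as $\psi$ and $2^{JL}h$ as $h$.

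In case (a), define $E'=\{\bx:\|\bx\|_\infty>1/(2h)\}$, and define $k'$ as in (b). In both cases $k'\le kn^{o(1)}$ by \eqref{eq:potter}. For a vector $\mathbf q$ with admissible entries, take $\bm=(m_l(q_l))_l$ in \eqref{eq:phi}, and put
\begin{align*}
\Delta_1(\mathbf q)&=\sup_\psi\Big|\sum_{i\in V_3}\big\{\phi(\bN_i(\mathbf q)/\bm)-\psi(\bW_i/\bb)\big\}\Big|,\\
\Delta_2&=\sup_\psi\Big|\frac n{|V_3|}\sum_{i\in V_3}\psi(\bW_i/\bb)-\sum_{i=1}^n\psi(\bW_i/\bb)\Big|.
\end{align*}
Since $\hat{\mathbf q}$ is admissible w.h.p., it suffices to find an $\eta>0$ such that w.h.p.\ $\Delta_2$ and all the $\Delta_1(\mathbf q)$ are at most $n^{-\eta}\sqrt{k'}$.

Let $I=\{i\in V_3:\bW_i/\bb\in E'\}$. By Markov's inequality, $|I|\le k'\log n$ w.h.p. Suppose \eqref{eq:close} holds in every layer, and let $i\notin I$. Then $\bN_i(\mathbf q)/\bm$ lies in $[0,1/h)^L$ in case (a), and outside $E''$ in case (b). Hence the $i$-th term of $\Delta_1(\mathbf q)$ is zero, and we may restrict the sum to $I$.

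In Steps 2 and 3 we condition on $\cF$, assume $\mathcal E_n$ and $|I|\le k'\log n$, and fix an admissible $\mathbf q$. The counts $N_{il}=N_{il}(q_l)$ are then independent over $i$ and $l$.

\emph{Step 2: Conditional means.} Fix $i\in I$, and let $Z_l$ be independent Poisson variables with means $\mu_{il}$. In a Poisson layer, $N_{il}$ and $Z_l$ have the same law. For a Bernoulli layer we use the bound of Barbour and Hall \cite{bh}: a sum of independent Bernoulli variables with means $\pi_j$ is within total variation distance $\sum_j\pi_j^2/\sum_j\pi_j\le\max_j\pi_j$ of the Poisson law with the same mean.

If $W_{il}\le Hb_l$, this distance is at most $2BHn^{-\tau}$ by Lemma \ref{lem:lin}(a). If $W_{il}>Hb_l$, then by Lemma \ref{lem:lin}(b) and \eqref{eq:big}, both $N_{il}$ and $Z_l$ exceed $hm_l$ except with probability $4e^{-m_l}$. By \eqref{eq:phib}, uniformly in $\psi$,
\[
\big|\E[\phi(\bN_i/\bm)\mid\cF]-\E\phi(\mathbf Z/\bm)\big|\le n^{-\tau+o(1)}.
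\]
Since $m_l\ge n^\epsilon/4$ and $J\epsilon\ge1$, Lemma \ref{lem:bias} gives
\[
\big|\E\phi(\mathbf Z/\bm)-\psi(\boldsymbol\mu_i/\bm)\big|\le n^{-1/2+o(1)}.
\]
By Lemma \ref{lem:lin}, in each coordinate $\mu_{il}/m_l$ and $W_{il}/b_l$ either both exceed $h$ or differ by at most $n^{-\beta\tau+o(1)}$. Thus
\[
\big|\psi(\boldsymbol\mu_i/\bm)-\psi(\bW_i/\bb)\big|\le n^{-\beta\tau+o(1)}.
\]
We sum over $I$, using $\beta\le1$ and $|I|\le\sqrt{k'}\,n^{\kappa/2+o(1)}$. The conditional means contribute at most
\[
\sqrt{k'}\,n^{\kappa/2+o(1)}\big(n^{-\beta\tau}+n^{-1/2}\big)
\]
to $\Delta_1(\mathbf q)$. The factor multiplying $\sqrt{k'}$ is polynomially small, because $\beta\tau>\kappa/2$ and $\kappa<1$.

\emph{Step 3: Conditional fluctuations.} Apply Lemma \ref{lem:fluct} to $\bY_i=\bN_i/\bm$, $i\in I$, with $c_i=1$. If $W_{il}\le Hb_l$, then $Y_{il}$ has variance at most $2H/m_l$. Otherwise $Y_{il}\wedge h=h$ except with probability $2e^{-m_l}$. Hence $\E[\|\bY_i\wedge h-\bY_i'\wedge h\|_1\mid\cF]\le n^{-\epsilon/2+o(1)}$. The centered part of $\Delta_1(\mathbf q)$ therefore has conditional mean at most $\sqrt{k'}\,n^{-\epsilon/4+o(1)}$. There are $O(\log^Ln)$ vectors $\mathbf q$, so Markov's inequality bounds all of them by $\sqrt{k'}\,n^{-\epsilon/5}$ w.h.p.

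\emph{Step 4: The omitted nodes.} We now work unconditionally. Put $\bY_i=(\bW_i/\bb)1_{\{\bW_i/\bb\in E'\}}$, so that $\psi(\bY_i)=\psi(\bW_i/\bb)$. Let $c_i=n/|V_3|-1$ on $V_3$ and $c_i=-1$ elsewhere. The $\bY_i$ are i.i.d., $\sum_ic_i=0$ and $\sum_ic_i^2\le4s$ for large $n$. Also $\E\|\bY_i\wedge h-\bY_i'\wedge h\|_1\le2Lhk'/n$. Lemma \ref{lem:fluct} gives
\[
\E\Delta_2\le n^{o(1)}(k's/n)^{1/2}=\sqrt{k'}\,n^{-\epsilon/2+o(1)},
\]
and Markov's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:mrv}]
Put $G_l(t)=k^{-1}\sum_i\chi(W_{il}/(tu_l))$. By (C2) and Chebyshev's inequality, $k^{-1}\#\{i:W_{il}>xb_l\}\xrightarrow{p}x^{-\alpha_l}$ for each $x>0$. Since $u_l/b_l\xrightarrow{p}1$, it follows that $G_l$ and its derivative converge in probability, uniformly on $[1/4,2]$, to $a_lt^{-\alpha_l}$ and its derivative. Here $a_l=\int_1^2\chi'(x)x^{-\alpha_l}dx\in(2^{-\alpha_l},1)$.

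The limit crosses the level $1$ at a point of $(1/2,1)$. Thus w.h.p.\ $t_l^\star=u_l^\star/u_l$ is the unique root of $G_l=1$, it lies in $[1/4,2]$, and $G_l'\le-1/C$ on that interval. By \eqref{eq:main} and continuity in $t$, w.h.p.\ $\hat t_l$ exists and $|G_l(\hat t_l)-1|\le n^{-\eta}k^{-1/2}$. Hence $|\hat t_l-t_l^\star|\le Cn^{-\eta}k^{-1/2}$.

For $\psi\in\Psi_J(h)$, the map $\mathbf t\mapsto\nu^\star_{n,\bu}(\psi(\cdot/\mathbf t))$ is w.h.p.\ Lipschitz on $[1/4,2]^L$ with constant at most
\[
Ch^2k^{-1}\#\{i:\|\bW_i/\bb\|_\infty>1/(8h)\}.
\]
This bound has mean $n^{o(1)}$. It remains to apply \eqref{eq:main} to $\psi(\cdot/\hat{\mathbf t})\in\Psi_J(4^{JL}h)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:hrv}]
We have $k_0=n^{1-(1-\kappa)\alpha_0/\alpha+o(1)}\to\infty$. Let $E$ be the support of $\omega$, and let $E'$ be a bounded neighborhood of $E$ at positive distance from $\mathbb C_0$. Since $b_l\sim b_1$, we have $k'=O(k_0)$. For $\psi\in\{\omega,\dot\omega\}$, Theorem \ref{thm:main}(b) gives
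\[
(k/k_0)\big|\hat\nu_n(\psi)-\nu^\star_{n,\bu}(\psi)\big|=o_p(k_0^{-1/2}).
\]
By \eqref{eq:hrv} and Chebyshev's inequality, $k_0^{-1}\sum_i\psi(\bW_i/b_1)\xrightarrow{p}\nu_0(\psi)$. Replacing $b_1$ by $\bu$ changes each term by $o_p(1)$, uniformly in $i$, and only $O_p(k_0)$ terms are affected. Hence $(k/k_0)\nu^\star_{n,\bu}(\psi)\xrightarrow{p}\nu_0(\psi)$. Finally, differentiating $\nu_0(\omega(t\,\cdot))=t^{\alpha_0}\nu_0(\omega)$ at $t=1$ gives $\nu_0(\dot\omega)=\alpha_0\nu_0(\omega)$.
\end{proof}

\subsection{Asymptotic normality of the estimator}\label{sec:pclt}

\begin{proof}[Proof of Theorem \ref{thm:clt}]
The functions $\chi_n$ and $\omega_n$ belong to $\Psi_J(C\ell^J)$. By \eqref{eq:main}, we may replace $\hat\nu_n$ by $\nu^\star=\nu^\star_{n,\bu}$ in the numerator and the denominator. This is the only use of the network. Write
\[
e_n(x)=k^{-1}\#\{i\le n:W_i>bx\}=x^{-\alpha_n}+k^{-1/2}z_n(x).
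\]
Then $z_n(x)=\mathbb U_n(\bar F(bx)/\bar F(b))+d_n(x)$, where
\[
\mathbb U_n(y)=k^{-1/2}\big(\#\{i:\bar F(W_i)<yk/n\}-ky\big)
\]
is the uniform tail empirical process. It satisfies $\E\mathbb U_n(y)^2\le y$, and it converges weakly on compact intervals to a standard Brownian motion $\mathbb B$ \cite[Section 5.1]{dhf}. With (C4), this gives $\E|z_n(x)|\le Cx^{-\zeta'}$ on $[1/2,\infty)$ for some $\zeta'>0$. It also gives
\begin{equation}\label{eq:z}
\begin{aligned}
\sup_{x\ge1/2}|z_n(x)|+\int_{1/2}^\infty|z_n(x)|\frac{dx}x&=O_p(1),\\
\sup_{x\ge\ell/2}|z_n(x)|+\int_{\ell/2}^\infty|z_n(x)|\frac{dx}x&=o_p(1).
\end{aligned}
\end{equation}

Let $v=u/b\xrightarrow{p}1$. By Fubini's theorem,
\[
\nu^\star(\omega_n)=\int e_n(vx)\chi_n(x)\frac{dx}x,\qquad\nu^\star(\chi_n)=\int e_n(vx)\chi_n'(x)\,dx.
\]
The function $\chi_n'$ is the difference of two probability densities, supported on $[1,1+1/\ell]$ and $[\ell,2\ell]$. Hence $\nu^\star(\chi_n)\xrightarrow{p}1$. Integration by parts gives $\int x^{-\alpha_n}\{\chi_n(x)/x-\gamma_n\chi_n'(x)\}dx=0$, and so
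\begin{equation}\label{eq:lin}
\sqrt k\,\nu^\star(\omega_n-\gamma_n\chi_n)=\int z_n(vx)\{\chi_n(x)/x-\gamma_n\chi_n'(x)\}\,dx.
\end{equation}
By \eqref{eq:z} this is $O_p(1)$, which proves (a).

Under the hypothesis of (b), the oscillation of $z_n$ on any sequence of intervals shrinking to $1$ is $o_p(1)$. With \eqref{eq:z}, this shows that \eqref{eq:lin} equals $\Xi_n+o_p(1)$, where
\[
\Xi_n=\int_1^\infty z_n(x)\frac{dx}x-\gamma_nz_n(1).
\]
Now put $v^\star=W_{(k+1)}/b\xrightarrow{p}1$. Then $e_n(v^\star)=1$ and $H^\star_{k,n}=\int_{v^\star}^\infty e_n(x)\,dx/x$. Therefore
\[
\sqrt k\,(H^\star_{k,n}-\gamma_n)=\int_{v^\star}^\infty z_n(x)\frac{dx}x-\gamma_nz_n(v^\star)=\Xi_n+o_p(1).
\]
This proves (b). Under the hypothesis of (c), the bound on $\E|z_n(x)|$ allows us to truncate the integral in $\Xi_n$. We obtain
\[
\Xi_n\Rightarrow\gamma\Big\{\int_0^1\mathbb B(y)\frac{dy}y-\mathbb B(1)\Big\},
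\]
which has law $N(0,\gamma^2)$.
\end{proof}

\subsection{Lower bounds and minimax rates}\label{sec:plower}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
We construct two mixtures of models whose tail indices differ but whose graphs are asymptotically indistinguishable.

\emph{Step 1: The connection functions.} Let
\[
\delta=\frac{3n^{-\kappa_*/2}}{\alpha\log n},\qquad r=1-\delta,\qquad y_0=\delta^{1/\beta},\qquad x_0=y_0^{1/r},\qquad c_1=x_0^\delta.
\]
Then $c_1\le1$ and $c_1\to1$. Define
\[
g^{(0)}(x)=x\wedge\tfrac12,\qquad g^{(1)}(y)=\begin{cases}c_1y,&y\le y_0,\\ g^{(0)}(y^{1/r}),&y>y_0.\end{cases}
\]
For $y_0<y\le2^{-r}$ and large $n$, since $\delta\log(1/y_0)\to0$,
\[
0\le\frac{g^{(1)}(y)}{c_1y}-1=(y/y_0)^{\delta/r}-1\le3\delta\log(y/y_0)\le\frac{3\delta}\beta(y/y_0)^\beta\le6y^\beta.
\]
For $y>2^{-r}$ we have $|g^{(1)}(y)-c_1y|\le y\le2y^{1+\beta}$. Similarly $|g^{(0)}(x)-x|\le2x^{1+\beta}$ for all $x$. Both functions are at least $(x\wedge1)/2$. Hence $g^{(0)}(\lambda\,\cdot)$ and $g^{(1)}(\lambda\,\cdot)$ belong to $\mathcal G(\beta,24)$ for all $\lambda\in[1,2]$.

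\emph{Step 2: Coupling.} Let the $W_i$ be i.i.d.\ Pareto$(\alpha)$, so that the $W_i^r$ are Pareto$(\alpha/r)$. Under the first hypothesis the weights are $W_i$ and the connection function is $g^{(0)}(\lambda\,\cdot)$. Under the second they are $W_i^r$ and $g^{(1)}(\lambda'\,\cdot)$. Both $\log\lambda$ and $\log\lambda'$ are uniform on $[0,\log2]$ and independent of the weights.

Put $T'=\sum_iW_i^r$. By subadditivity and H\"older's inequality, $1\le T'/T^r\le n^\delta$. Given the weights, the law of $r\log\lambda+\log(T'/T^r)$ is thus within total variation distance $O(\delta\log n)$ of the law of $\log\lambda'$. We may therefore take $\lambda'=\lambda^rT'/T^r$, at a cost of $o(1)$ in total variation. With $x_{ij}=\lambda W_iW_j/T$, the two edge means are then $g^{(0)}(x_{ij})$ and $g^{(1)}(x_{ij}^r)$. They are equal when $x_{ij}\ge x_0$. When $x_{ij}=x<x_0$, they are $x$ and $x(x_0/x)^\delta$.

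\emph{Step 3: Hellinger distance.} The squared Hellinger distance between two Bernoulli laws, or two Poisson laws, with means $\pi,\pi'\le1/2$ is at most $2(\sqrt\pi-\sqrt{\pi'})^2$. For $x<x_0$ and $\delta\le(1-\alpha)/2$,
\[
x\big\{(x_0/x)^{\delta/2}-1\big\}^2\le\delta^2x(x_0/x)^\delta\log^2(x_0/x)\le C\delta^2x_0^{1-\alpha}x^\alpha.
\]
Given the weights and $\lambda$, the squared Hellinger distance between the two graphs is therefore at most
\[
C\delta^2x_0^{1-\alpha}\,T^{-\alpha}\Big(\sum_iW_i^\alpha\Big)^2.
\]
The $W_i^\alpha$ are Pareto$(1)$, so $\sum_iW_i^\alpha=O_p(n\log n)$ and $T^{-\alpha}\le1/\max_iW_i^\alpha=O_p(1/n)$. Since $x_0\le\delta^{1/\beta}$ and $2+(1-\alpha)/\beta=2/\kappa_*$, the bound is
\[
O_p\big(\delta^{2/\kappa_*}n\log^2n\big)=O_p\big((\log n)^{2-2/\kappa_*}\big)=o_p(1).
\]
By bounded convergence, the total variation distance between the two laws of $\mathbf A$ tends to zero.

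The two tail indices differ by at least $\alpha\delta=3n^{-\kappa_*/2}/\log n$. Under one of the two mixtures, any estimator thus errs by more than $n^{-\kappa_*/2}/\log n$ with probability at least $1/2-o(1)$. The same is then true for some fixed value of the scale parameter. This proves (a).

For (b), note that the models in (a) satisfy (C1), (C2) and (C4), with $d_n=0$ on $[1/2,\infty)$ for large $n$. The proof of Theorem \ref{thm:clt}(a) uses the network only through \eqref{eq:main}. A functional satisfying \eqref{eq:main} would therefore estimate $\alpha_n$ with error $O_p(k^{-1/2})$. This contradicts (a) when $\kappa>\kappa_*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:minimax}]
Put $\kappa_\rho=2\rho/(2\rho+1)$. The condition $\rho(1-\alpha_-)<\beta$ is equivalent to $\kappa_\rho<\kappa_*(\alpha_-)$. Take $k=\lfloor n^\kappa\rfloor$, with $\kappa=\kappa_\rho$ in case (a), and with $\kappa$ below but close to $\kappa_*(\alpha_-)$ in case (b). Since $\kappa_*$ is nondecreasing, (C3) holds on $[\alpha_-,\alpha_+]$, and one $\epsilon$ serves for this whole interval.

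Consider any sequence of models from the class, and pass to a subsequence along which their tail indices $\alpha_n$ converge. Then (C2) holds, and
\[
|d_n(x)|\le C\sqrt k\,(k/n)^\rho x^{-\alpha_n},\qquad x\ge1/2.
\]
Since $\kappa\le\kappa_\rho$, (C4) holds as well. Theorem \ref{thm:clt}(a) gives $1/\hat H_{k,n}-\alpha_n=O_p(k^{-1/2})$. As the sequence of models was arbitrary, both upper bounds follow. The lower bound in (b) is Theorem \ref{thm:lower}(a) with $\alpha=\alpha_-$.

For the lower bound in (a), we recall the two-point argument for i.i.d.\ samples, which goes back to \cite{hw}. Let $\alpha=\alpha_-$, $\delta=3a_nr_n$ and $\alpha'=\alpha+\delta$, and define $t$ by $t^{\alpha'\rho}=\alpha'\rho/\delta$. Let $F^{(0)}$ be Pareto$(\alpha)$. Let $\bar F^{(1)}$ agree with $\bar F^{(0)}$ up to $t$ and equal $t^\delta w^{-\alpha'}$ for $w>t$. Then $t^\delta\to1$, and for $1\le w\le t$,
\[
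\Big|\frac{\bar F^{(1)}(w)}{t^\delta w^{-\alpha'}}-1\Big|=1-(w/t)^\delta\le\delta\log(t/w)\le w^{-\alpha'\rho}.
\]
Thus both laws lie in $\mathcal H$ for large $n$. The Kullback--Leibler divergence between the two samples of weights is $O(nt^{-\alpha}\delta^2)=O(n\delta^{2+1/\rho})$, which tends to zero when $a_n\to0$. With a common $g$, the graph is obtained from the weights by the same random mechanism under both hypotheses. Hence the total variation distance between the two laws of $\mathbf A$ also tends to zero, and the lower bound follows.
\end{proof}

\end{document}
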